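\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Motion planning on the sphere and the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every sequential topological complexity of the ordered and unordered configuration spaces of the projective plane, and of the unordered configuration spaces of an even number of points on the sphere. On both surfaces the ordered and unordered answers differ. For an odd number of unordered points on the sphere, we show that the dimensional upper bound is never attained.
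\end{abstract}

\maketitle

\section{Introduction}

The states of $n$ robots on a surface $\Sigma$ form the configuration space
\[\Conf_n(\Sigma)=\{(x_1,\ldots,x_n)\in\Sigma^n : x_i\neq x_j\text{ for }i\neq j\}\]
or, if the robots are interchangeable, its quotient $\UConf_n(\Sigma)$ by the symmetric group. The number of continuous rules needed to steer such a system through $r$ prescribed states is measured by the topological complexity $\TC_r$ of Farber \cite{Farber} and Rudyak \cite{Rudyak}.

For orientable surfaces, the ordered problem is solved in \cite{FY,CF,GG}. The unordered problem has resisted the same cohomological methods \cite{Cohen}. Working with fundamental groups instead, Bianchi and Recio-Mitter \cite{BRM} found $\TC_2$ for most punctured surfaces and bounded it for the other aspherical ones. Their method does not reach the sphere or the projective plane. For these two surfaces, apart from ordered configurations on the sphere, we know of earlier results only for $n\leq2$. Already the two-point spaces $\Conf_2(\RP^2)\simeq S^3/Q_8$ and $\UConf_2(\RP^2)\simeq S^3/Q_{16}$ required substantial calculations, due to Iwase--Miyata \cite{IM} and Minowa \cite{Minowa}.

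We settle the case of the projective plane, and that of the sphere for even $n$.

\begin{theorem}\label{thm:projective}
For $n\geq2$ and $r\geq2$, we have $\TC_r(\UConf_n(\RP^2))=r(n+1)$ and
\[\TC_r(\Conf_n(\RP^2))=\begin{cases}r(n+1)&n\leq3\\ r(n+1)-1&n\geq4.\end{cases}\]
\end{theorem}

\begin{theorem}\label{thm:sphere}
For even $n\geq4$, we have
\[\TC_r(\UConf_n(S^2))=\begin{cases}2n-1&r=2\\ rn&r\geq3.\end{cases}\]
For odd $n\geq3$ and $r\geq2$, we have $\TC_r(\UConf_n(S^2))\leq rn-1$.
\end{theorem}

The numbers $r(n+1)$ and $rn$ are the upper bounds given by dimension. Thus, for $r\geq3$, the sphere attains its bound exactly when $n$ is even. We do not determine the exact value for odd $n$.

It is observed in \cite{BRM} that the known values leave open the possibility that ordered and unordered configuration spaces of surfaces always have equal topological complexity. Each theorem rules this out; recall that $\TC_2(\Conf_n(S^2))=2n-3$ \cite{CF}.

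Lower bounds are commonly obtained from two incompatible tori of orbiting particles, detected in cohomology (as in \cite{Knudsen}) or in the fundamental group (as in \cite{GLO,BRM}). In our setting, tori miss the three dimensions contributed by rotations. We recover these dimensions from families of configurations that are invariant under a finite rotation group. The upper bounds develop Grant's principle that symmetry lowers topological complexity \cite{Grant}. The difficulty is that some orbits of the rotation group admit no motion planner.

\subsection{Conventions} We fix $r\geq2$ and normalize so that $\TC_r(\mathrm{pt})=0$. Coefficients may be local. We write $X_{hH}$ for the Borel construction. The diagonal subgroup of $\SO(3)$ is $V=\{1,\rho_1,\rho_2,\rho_3\}$, where $\rho_i$ is the half turn about the $i$th axis $e_i\in\RP^2$.

\section{Topological complexity}

We begin with the general facts on which all of our estimates rest.

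\begin{definition}
The number $\TC_r(X)$ is the least $k$ such that $X^r$ is covered by $k+1$ open sets, on each of which the $r$ projections to $X$ are homotopic.
\end{definition}

Let $G=\pi_1(X)$, let $\Delta\leq G^r$ be the diagonal, and let $I$ be the kernel of the augmentation $\Z[G^r/\Delta]\to\Z$. The \emph{canonical class} $v\in H^1(X^r;I)$ is the image of $1$ under the connecting homomorphism. If $Z$ is connected and the coordinates of a map $Z\to X^r$ are homotopic, then $\pi_1(Z)$ fixes a point of $G^r/\Delta$, so $v$ pulls back to zero.

\begin{theorem}[\cite{Costa,EFMO}]\label{thm:top}
If $X$ is homotopy equivalent to a connected CW complex of dimension $d\geq2$, then $\TC_r(X)\leq rd$, with equality if and only if $v^{rd}\neq0$.
\end{theorem}

\begin{lemma}\label{lem:dimension}
We may take $d=n$ for $\UConf_n(S^2)$, and $d=n+1$ for $\Conf_n(\RP^2)$ and $\UConf_n(\RP^2)$, where $n\geq2$.
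\end{lemma}
\begin{proof}
The first space is the complement of the discriminant in $\mathbb{CP}^n$, hence a smooth affine variety. The second is an iterated bundle over $\RP^2$ with $n-1$ punctured surfaces as fibers. The third has the same cohomological dimension as the second, since that dimension is finite and the transfer from a finite cover is surjective in the top degree. Now apply \cite{Wall}.
\end{proof}

Our source of lower bounds is the following standard argument.

\begin{lemma}\label{lem:detect}
Suppose given a connected finite complex $Y$, a map $Y\to X^r$, and a homomorphism $\pi_1(Y)\to Q$ killing every loop whose $r$ coordinates are freely homotopic in $X$. If $H^k(Q;M)\to H^k(Y;M)$ is nonzero for some $M$, then $\TC_r(X)\geq k$.
\end{lemma}
\begin{proof}
Put $s=\TC_r(X)$. The principal $Q$-bundle over $Y$ is trivial over each of $s+1$ open sets covering $Y$. It is therefore classified by a map through the $s$-dimensional complex $Q^{*(s+1)}/Q$.
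\end{proof}

Finally, we name an edge homomorphism of the Serre spectral sequence. Let $\Phi\to E\to B$ be a fibration with $H^j(\Phi;M)=0$ for $j>m$. The \emph{leading term} is the homomorphism
\[\lambda:H^{m+k}(E;M)\to H^k(B;H^m(\Phi;M)).\]
It is natural in $B$, commutes up to sign with multiplication by classes from $B$, and is an isomorphism if $B$ has dimension $k$.

\section{Probes}

In this section, $X$ is one of the spaces of Theorems \ref{thm:projective} and \ref{thm:sphere}. The action of $\SO(3)$ sends the generator of $\pi_1(\SO(3))$ to a central element $\omega\in G$. This element is nontrivial, as one sees in $\Conf_2(\RP^2)\simeq\SO(3)/V$ or $\Conf_3(S^2)\simeq\SO(3)$. We set
\[\Gamma=\pi_1(X_{h\SO(3)})=G/\langle\omega\rangle,\qquad K=\SU(2)^r/\{\pm(1,\ldots,1)\}.\]

\begin{definition}
Let $F\leq V$. An \emph{$F$-probe of dimension $t$} is an $F$-map $f:T\to X$, where $T$ is a product of $t$ finite connected based graphs with odd first Betti numbers. We require $F$ to act on $T$ by based isomorphisms between the factors.
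\end{definition}

A probe induces a homomorphism $f_\#:\pi_1(T)\rtimes F=\pi_1(T_{hF})\to\Gamma$, well defined up to conjugacy. Given probes $f_1,\ldots,f_r$, we call a tuple of elements $\alpha_i\in\pi_1(T_i)\rtimes F$ \emph{coherent} if the $(f_i)_\#\alpha_i$ are all conjugate.

\begin{proposition}\label{prop:probe}
Let $f_1,\ldots,f_r$ be $F$-probes of dimension $t$.
\begin{enumerate}
\item If $F=V$, and every coherent tuple whose entries have the same image in $V$ is trivial, then $\TC_r(X)\geq r(t+3)$.
\item If $|F|=2$, and every coherent tuple is trivial, then $\TC_r(X)\geq r(t+3)-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H\leq\SO(3)^r$ be the diagonal copy of $V$ in the first case and $F^r$ in the second. Let $\widetilde H$ be its preimage in $K$. Put $T=\prod_iT_i$ and
\[Y=(\SO(3)^r\times T)/H=(K\times T)/\widetilde H.\]
This space maps to $X^r$ by $(g,\tau)\mapsto(g_if_i(\tau_i))_i$, and to $T_{h\widetilde H}=BQ$, where $Q=\pi_1(T)\rtimes\widetilde H$.

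Consider a loop in $Y$ with freely homotopic coordinates. Its image in $\pi_1(T)\rtimes H$ is coherent, hence trivial. The loop thus comes from $\pi_1(\SO(3)^r)$, and its coordinates are powers of $\omega$. Being conjugate and central, they are equal, so the loop lifts to $K$ and dies in $Q$. Hence Lemma \ref{lem:detect} applies.

Let $\Lambda$ be $\Z/2$ in the first case and $\Z/4$ in the second. The $\Lambda$-module $J=H_{rt}(T;\Lambda)$ is free of odd rank. The smash product of the factors of $T$ is a based $\widetilde H$-space with the homotopy type of a wedge of $rt$-spheres. Its reduced equivariant cohomology in degree $rt$ with coefficients in $J$ is therefore $\mathrm{End}_{\widetilde H}(J)$. Pulling back the identity gives a class $\xi\in H^{rt}(Q;J)$ restricting to $\mathrm{id}_J$ on $T$. (If $t=0$, take $\xi=1$.)

Now $Y$ fibers over $Y_0=\SO(3)^r/H$ with fiber $T$. For $u\in H^k(\widetilde H;\Lambda)$, the leading term of $u\xi$ is $\pm u\cdot\mathrm{id}_J\in H^k(Y_0;\mathrm{End}(J))$, whose trace is an odd multiple of $u|_{Y_0}$. It thus suffices to find $u$ of degree $3r$, respectively $3r-1$, that is nonzero on $Y_0$.

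In the first case, $Y_0$ fibers over the real flag manifold $\SO(3)/V$ with fiber $\SO(3)^{r-1}$. The top mod $2$ class of the flag manifold comes from some $u_0\in H^3(V)$. For $i\geq2$, the formula $(q_1,\ldots,q_r)\mapsto q_1^{-1}q_i\in\{\pm1\}$ defines a class $s_i\in H^1(\widetilde H)$. These classes restrict to the standard generators of the cohomology of the fiber, so we may take $u=u_0\prod_{i\geq2}s_i^3$.

In the second case, $Y_0=L^r$ for the lens space $L=S^3/(\Z/4)$, and we use the usual zero-divisors for lens spaces (compare \cite{FG}). The module $H^*(L;\Z/4)$ is free on $1,x,y,xy$, where $y$ is the Bockstein of $x$ and $y^2=0$. The classes $x_i-x_1$ and $y_i-y_1$ come from $\widetilde H=(\Z/4)^r/\langle(2,\ldots,2)\rangle$, and
\[(y_2-y_1)\prod_{i=2}^r(x_i-x_1)(y_i-y_1)=-2y_1\cdots y_r\prod_{i=2}^r(x_i-x_1)\neq0.\qedhere\]
\end{proof}

\section{Roses and annuli}\label{sec:roses}

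We next build the families of planar configurations from which our probes are assembled.

Let $R$ be a wedge of two circles $a$ and $b$, with an action of $V$ permuting the four half-edges freely. Let $\Theta$ be the graph with two vertices joined by four edges indexed by $V$. The group $V$ acts on $\Theta$ by permuting the edges and fixing the vertices. A nonempty reduced word $w$ in $a$ and $b$ determines the $V$-map $\theta_w:\Theta\to R$ sending the edge $\rho$ along $\rho(w)$.

\begin{lemma}\label{lem:rose}
The map $\theta_w$ is injective on $\pi_1$. The cyclically reduced form of a nontrivial element of its image is a cyclic concatenation of words $\rho(w)^{\pm1}$.
\end{lemma}
\begin{proof}
Since $V$ acts freely on half-edges, $\theta_w$ is an immersion of graphs.
\end{proof}

Let $V$ act on $\C$ by $\rho_1z=-\bar z$, $\rho_2z=\bar z$ and $\rho_3z=-z$. We lift the action on $\UConf_2(\C^*)$ to $\Conf_2(\C^*)$ by
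\[\rho_2(z,z')=(\bar z,\bar z'),\qquad\rho_3(z,z')=(-z',-z),\]
so that $(1,-1)$ is fixed. The cross ratio $\chi=z'/z\in\C\setminus\{0,1\}$ is then equivariant for $\chi\mapsto\bar\chi$ and $\chi\mapsto1/\chi$. In the coordinate $u=(1+\chi)/(1-\chi)$, the lemniscate $|u^2-1|=1$ is an invariant spine of $\C\setminus\{0,1\}$. It is a rose $R$ as above, with vertex $\chi=-1$.

Take $w=aba^{-1}b^{-1}$. Lift one edge of $\theta_w$ to the loop $(1,\chi)$ in $\Conf_2(\C^*)$, and extend to a $V$-map $\theta:\Theta\to\Conf_2(\C^*)$.

The group $\pi_1(\C\setminus\{0,1\})$ is the pure mapping class group of a four-holed sphere. A nontrivial element is pseudo-Anosov unless it is conjugate to a power of a peripheral loop. In particular, \emph{nontrivial nullhomologous elements are pseudo-Anosov}. By Lemma \ref{lem:rose}, this applies to the cross ratio of every nontrivial loop in $\Theta$.

Let $D$ be the open unit disc, and identify round annuli with $\C^*$ by radial homeomorphisms. We recursively define maps $g_m:T_m\to\Conf_m(D)$ for $m\geq1$ and $g'_m:T'_m\to\Conf_m(D)$ for $m\geq2$.
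\begin{itemize}
\item The spaces $T_1$ and $T'_2$ are points, sent to $(0)$ and $(\frac12,-\frac12)$.
\item For $m\geq3$, put $T'_m=T_{m-2}\times\Theta$. The map $g_m'$ is given by $\frac12g_{m-2}$ together with $\theta$, placed in the annulus $\frac12<|z|<1$.
\item For $m\geq2$, put $T_m=T'_m\times S^1$ and $g_m(\tau,\zeta)=\zeta g'_m(\tau)$.
\end{itemize}
Let $\rho_1$ and $\rho_2$ act on the circle factors by conjugation. All of these maps are then $\rho_2$-equivariant, and they are $V$-equivariant as maps to $\UConf_m(D)$. We have $\dim T_m=m-1$ and $\dim T'_m=m-2$. The base configuration lies on the real axis, and it contains $0$ exactly when $m$ is odd.

We tell such families apart by their mapping classes. The \emph{size} of a curve on a marked sphere is the number of marked points on its smaller side.

\begin{definition}
Let $\mathcal C$ be a set of disjoint, essential, pairwise non-isotopic curves on a marked sphere. A homomorphism $\varphi$ to the pure mapping class group is \emph{adapted} to $\mathcal C$ if the following holds for every $\alpha\neq1$. The class $\varphi(\alpha)$ has infinite order, preserves every curve and every complementary piece, and is the identity or pseudo-Anosov on each piece.
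\end{definition}

\begin{lemma}\label{lem:parity}
Let $\varphi$ and $\varphi'$ be adapted to $\mathcal C\neq\varnothing$ and $\mathcal C'$. Suppose that the sizes of the curves in $\mathcal C$ have one parity and those in $\mathcal C'$ the other. If $\varphi(\alpha)$ and $\varphi'(\alpha')$ are conjugate in the full mapping class group, then $\alpha=1$ and $\alpha'=1$.
\end{lemma}
\begin{proof}
If one of the two elements is nontrivial, so is the other. By \cite{BLM}, the canonical reduction systems of their images lie in $\mathcal C$ and $\mathcal C'$, respectively. The first system is nonempty, since $\varphi(\alpha)$ is reducible of infinite order. A conjugating homeomorphism carries one system to the other and preserves sizes, a contradiction.
\end{proof}

The circle factors of $T_m$ give Dehn twists about nested curves enclosing $m,m-2,\ldots$ points, down to two or three. A nontrivial loop in a factor $\Theta$ is pseudo-Anosov on the corresponding annulus with its two marked points. In each application below, the twisting curves are essential and pairwise non-isotopic. A nontrivial loop thus has a pseudo-Anosov piece or is a nontrivial multitwist, and the resulting homomorphism is adapted.

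\section{An axis}

This section supplies the improved upper bound in Theorem \ref{thm:projective}. The point is that four points in $\RP^2$ determine an oriented axis.

\begin{lemma}\label{lem:axis}
For $X=\Conf_n(\RP^2)$ with $n\geq4$, there is a smooth $\SO(3)$-map $\nu:X\to S^2$ with the following property. The pullback $e\in H^2_{\SO(3)}(X;\Z)$ of the generator of $H^2_{\SO(3)}(S^2;\Z)=H^2(B\SO(2);\Z)$ satisfies $2e^2=0$.
\end{lemma}
\begin{proof}
By forgetting points, we may assume that $n=4$. Let $S\subseteq X$ be the closed set of configurations with nontrivial stabilizer. A nontrivial rotation fixing four points is a half turn, whose fixed set is a line and a point. At least three of the four points lie on the line, so the half turn is unique.

Orient the line by the cyclic order of the first three points on it. The corresponding unit normal defines $\nu$ on $S$. Recording the gaps between consecutive points on the line shows that each component of $S$ is the product of $\SO(3)/(\Z/2)$ with an open simplex.

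Let $U$ be a closed invariant tubular neighborhood of $S$, and extend $\nu$ over $U$. The closure $X_0$ of the complement of $U$ is a principal $\SO(3)$-bundle over a manifold $W_0$. Since $X$ and $U$ have the homotopy types of complexes of dimensions $5$ and $3$, we have
\[H^j(X_0,\partial X_0;A)=H^j(X,U;A)=0\]
for $j>5$ and every abelian group $A$. Let $j$ be the largest degree in which some $H^j(W_0,\partial W_0;A)$ is nonzero. By the Serre spectral sequence, this group is isomorphic to $H^{j+3}(X_0,\partial X_0;A)$, so $j\leq2$.

The obstructions to extending $\nu$ over $X_0$ lie in $H^{k+1}(W_0,\partial W_0;\pi_kS^2)$ for $k\geq2$, so they vanish. The extension may be smoothed. Finally, $H^4(W_0,\partial W_0;\Z)=0$, so $H^4_{\SO(3)}(X;\Z)$ injects into $H^4_{\SO(3)}(U;\Z)$. The latter is a product of copies of $H^4(B\Z/2;\Z)=\Z/2$.
\end{proof}

\begin{proposition}\label{prop:ordered}
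For $X=\Conf_n(\RP^2)$ with $n\geq4$, we have $v^{r(n+1)}=0$.
\end{proposition}
\begin{proof}
Put $N=r(n+1)$ and $M=I^{\otimes N}$. The fundamental group of $X^r_{hK}$ is $G^r/\langle(\omega,\ldots,\omega)\rangle$, which acts on $G^r/\Delta$. Hence $v^N$ is the restriction of a class $u\in H^N(X^r_{hK};M)$.

Let $\T=\mathrm U(1)^r/\{\pm1\}$ be the maximal torus of $K$. The $K$-map $\nu^r:X^r\to(S^2)^r=K/\T$ is a fiber bundle, say with fiber $\Phi$. It is pulled back from the fibration
\[\Phi\to X^r_{hK}\to B\T.\]
If $m$ is the top degree in which $H^m(\Phi;M)\neq0$, then $H^{m+2r}(X^r;M)\neq0$, so $m\leq N-2r$. Put $A=H^{N-2r}(\Phi;M)$. By naturality, the class $v^N\in H^N(X^r;M)\cong A$ is the value of the leading term
\[\lambda(u)\in H^{2r}(B\T;\Z)\otimes A\]
on the fundamental class of $(S^2)^r$.

Write $y_1,\ldots,y_r$ for the standard characters of $\mathrm U(1)^r$. The ring $H^*(B\T;\Z)$ is polynomial on $2y_1,y_2-y_1,\ldots,y_r-y_1$. The first generator pulls back to $\pm e$ on the first factor of $X^r$. Lemma \ref{lem:axis} gives $2(2y_1)^2\lambda(u)=\lambda(2e^2u)=0$. Multiplication by a polynomial generator is injective, so $2\lambda(u)=0$. Thus $\lambda(u)$ is a sum of monomials in the generators, with coefficients in $A$ killed by $2$.

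Each $y_i$ restricts to a generator of the cohomology of the $i$th sphere. A product of $r$ linear forms $\sum_ja_{ij}y_j$ therefore evaluates on $(S^2)^r$, up to sign, as the permanent of $(a_{ij})$. For our monomials, every row sum is even. The determinant is then even, and so is the permanent. Hence $v^N=0$.
\end{proof}

\section{The projective plane}

We can now prove the first theorem. Regard $D$ as a subset of $\RP^2$ through $x+iy\mapsto[x:y:1]$. This is compatible with the actions of $V$.

Taking the preimage $P\subseteq S^2$ of a configuration gives a homomorphism from $\Gamma$ to $\pi_1(\UConf_{2n}(S^2)_{h\SO(3)})$, the mapping class group of a sphere with $2n$ marked points \cite{Birman}. The group $\Gamma$ permutes $P$ and commutes with the antipodal map. Hence the number $k(\gamma)$ of pairs $\{p,-p\}\subseteq P$ whose members $\gamma$ interchanges is a conjugacy invariant.

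\begin{proof}[Proof of Theorem \ref{thm:projective}]
The upper bounds follow from Theorem \ref{thm:top}, Lemma \ref{lem:dimension} and Proposition \ref{prop:ordered}. For the lower bounds, we use three probes of dimension $n-2$:
\[A=g'_n,\qquad B=g_{n-1}\cup\{e_2\},\qquad B^\perp=ig_{n-1}\cup\{e_2\}.\]
For $B^\perp$, the action on $T_{n-1}$ is twisted by the automorphism of $V$ exchanging $\rho_1$ and $\rho_2$. All three are $V$-probes in $\UConf_n(\RP^2)$. The first two are also $\langle\rho_2\rangle$-probes in $\Conf_n(\RP^2)$.

For $n=2$, these probes are points. For $n\geq3$, the loops of $A$ are adapted to the nested curves in the two hemispheres together with the equator, all of size congruent to $n$ modulo $2$. The loops of $B$ and $B^\perp$ are adapted to curves of size congruent to $n-1$. The outermost curves of the two hemispheres are not isotopic here, as the lifts of $e_2$ lie between them. By Lemma \ref{lem:parity}, no nontrivial loop of $A$ is conjugate in $\Gamma$ to a loop of $B$ or $B^\perp$, or conversely.

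The loops of these probes act trivially on $P$. For an element with image $\rho\neq1$ in $V$, the invariant $k$ therefore counts the points of the base configuration on the line fixed pointwise by $\rho$. For $\rho=1$, it is zero. The values are as follows.
\[\begin{array}{c|ccc}
&\rho_1&\rho_2&\rho_3\\\hline
A&\leq1&n&0\\
B^\perp&n&\leq1&1
\end{array}\]
Thus $A,B^\perp,\ldots,B^\perp$ satisfy the hypothesis of Proposition \ref{prop:probe}(1), which settles the unordered case. For $B$ and $\rho_2$, the value is $n-1$. So $A,B,\ldots,B$ satisfy the hypothesis of Proposition \ref{prop:probe}(2), which settles the ordered case for $n\geq4$.

It remains to treat $\Conf_n(\RP^2)$ for $n=2,3$. The orbit $\SO(3)/V$ of $(e_1,e_2)$ is an equivariant deformation retract of $\Conf_2(\RP^2)$, so $\Gamma=V$ for $n=2$. For $n=3$, the fiber $\RP^2\setminus\{e_1,e_2\}$ has as a spine the union of the lines $x=\pm y$ through $e_3$. This union is a rose $R$ as in Section \ref{sec:roses}, and $\Gamma=\pi_1(R)\rtimes V$.

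For $n=2$, let $h_1$ and $h_2$ both be the point $(e_1,e_2)$. For $n=3$, let $h_1=(e_1,e_2,\theta_{ab})$ and $h_2=(e_1,e_2,\theta_{aaa})$. Let $c$ be a rotation permuting the axes cyclically. We take $f_1=h_1$ and $f_2=\cdots=f_r=ch_2$, where $\rho$ acts on the source of $ch_2$ as $c^{-1}\rho c$.

Consider a coherent tuple with common image $\rho\in V$. Comparing images in the abelian quotient $V$ of $\Gamma$ gives $\rho=c^{-1}\rho c$, so $\rho=1$. This finishes the case $n=2$. For $n=3$, conjugation in $\Gamma$ preserves the property that a cyclically reduced word contains three consecutive equal letters. By Lemma \ref{lem:rose}, every nontrivial loop of $\theta_{aaa}$ has this property, and no loop of $\theta_{ab}$ does. The tuple is therefore trivial, and Proposition \ref{prop:probe}(1) applies.
\end{proof}

\section{Affine quotients}

In this section, $X=\UConf_n(\mathbb{CP}^1)$ with $n\geq3$, and $N=rn$. We bound the order of $v^N$ by passing to finite covers. By the transfer, a class that vanishes on a cover of degree $k$ is killed by $k$.

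Call a sheaf of abelian groups on a complex variety \emph{weakly constructible} if it is locally constant, in the classical topology, along the strata of a finite algebraic stratification. Its stalks are arbitrary.

\begin{theorem}[Artin vanishing; see \cite{Nori,MS}]\label{thm:artin}
If $W$ is affine and $\mathcal F$ is weakly constructible, then $H^j(W;\mathcal F)=0$ for $j>\dim_\C W$.
\end{theorem}

Suppose that $H=\C^*$ or $\PSL$ acts with finite stabilizers on a smooth affine variety $Z$ of dimension $N$. The orbit space $W$ is affine of dimension $N-\dim H$. Write $q:Z\to W$ for the quotient map. By the slice theorem \cite{Luna}, for every local system $M$, the sheaf $R^jq_*M$ is weakly constructible, and its stalks are the groups $H^j(-;M)$ of the orbits.

\begin{lemma}\label{lem:descend}
If $v\in H^1(Z;I)$ vanishes on every orbit, then $v^N$ lies in the image of $H^N(W;q_*(I^{\otimes N}))$. In particular, $v^N=0$ if $H=\C^*$.
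\end{lemma}
\begin{proof}
The sequence $H^1(W;q_*I)\to H^1(Z;I)\to H^0(W;R^1q_*I)$ is exact, so $v$ comes from $W$. Take its $N$th power, and apply Theorem \ref{thm:artin} for the last claim.
\end{proof}

To check the hypothesis, we use the following observation. If $x_1,\ldots,x_r$ lie in one path component of the fixed set of $F\leq H$, then the maps $gF\mapsto gx_i$ on $H/F$ are homotopic. For a prime $p$, write $X_p$ for the quotient of $\Conf_n(\mathbb{CP}^1)$ by a Sylow $p$-subgroup of the symmetric group. The stabilizers of $\PSL$ on $X_p$ are $p$-groups, since $n\geq3$.

\begin{proposition}\label{prop:odd}
The order of $v^N$ divides $n^r$ and is a power of $2$.
\end{proposition}
\begin{proof}
Let $X'\to X$ be the $n$-fold cover whose points are configurations with one distinguished member. The complement of that member is an affine line. Let $\C^*$ act on $X'$ by scaling the other $n-1$ points about their barycenter. This action is algebraic, with finite stabilizers.

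The fixed set of the group $\mu_k$ of $k$th roots of unity is connected or empty. Indeed, for $k\geq2$, the residue of $n-1$ modulo $k$ determines whether the barycenter is occupied. The remaining points are the preimage of a configuration in the connected surface $\C^*/\mu_k$. So $v$ vanishes on the orbits of the diagonal action on $(X')^r$. By Lemma \ref{lem:descend}, we have $n^rv^N=0$.

Now let $p$ be an odd prime dividing $n$, and let $\C^*\leq\PSL$ act diagonally on $X_p^r$. A nontrivial stabilizer is $\mu_k$, with $k$ a power of $p$. A $\mu_k$-invariant configuration contains a multiple of $p$ of the two points $0$ and $\infty$, hence neither. So $X^{\mu_k}$ is connected, and $v^N$ vanishes on $X_p^r$ by Lemma \ref{lem:descend}. The order of $v^N$ is thus prime to $p$.
\end{proof}

At the prime $2$, the fixed sets are disconnected for even $n$. Their components are distinguished by the sign of a permutation, and this suffices when $r=2$.

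\begin{proposition}\label{prop:even}
If $n$ is even and $r=2$, then $v^N$ has odd order.
\end{proposition}
\begin{proof}
We show that $v^N$ vanishes on $Z=X_2\times X_2$, on which $H=\PSL$ acts diagonally. Let $\widetilde Z\to Z$ be the double cover defined by the product of the two sign characters.

\emph{Step 1: $v$ vanishes on every orbit in $\widetilde Z$.} Let $F$ be the stabilizer of a point over $(x,y)\in X^2$. It is a $2$-group, and each of its elements permutes $x$ and $y$ with the same sign. Since $n$ is even, a configuration invariant under an involution contains both of its fixed points or neither. The sign of the permutation is $(-1)^{n/2-1}$ or $(-1)^{n/2}$, accordingly.

Every point of $\mathbb{CP}^1$ with nontrivial stabilizer in $F$ is fixed by an involution in $F$. Hence $x$ and $y$ contain the same such points. Their remaining points are the preimages of two configurations of equal size in a connected quotient surface. So $x$ and $y$ lie in one component of $X^F$.

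\emph{Step 2: a map to $S^3$.} For an ordered configuration of points $[\beta_i:\alpha_i]$, write
\[\prod_i(\alpha_iz-\beta_i)=a_0z^n+a_1z^{n-1}+\cdots,\qquad\delta=\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i).\]
The vector $(a_0^{n-1},a_1^{n-1})/\delta\in\C^2$ is independent of the choice of homogeneous coordinates. It is nonzero, because $\infty$ is not a double root, and permutations act on it by their sign. Normalize it to a unit quaternion $\phi$.

The formula $\psi(x,y)=\phi(x)\phi(y)^{-1}$ defines a map $\widetilde Z\to S^3$ that is odd under the deck transformation. The degree of $g\mapsto\phi(gx)$ on $\SO(3)$ is independent of $x$, by connectedness. Hence $g\mapsto\psi(gx,gy)$ has degree zero.

\emph{Step 3: comparison.} Let $q:Z\to W$ be the quotient by $H$. It factors as
\[Z\xrightarrow{\ s\ }\widetilde Z\times_{\pm1}S^3\xrightarrow{\ \tilde q\ }(\widetilde Z/H)\times_{\pm1}S^3=:E\xrightarrow{\ p\ }W,\]
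where $s$ is the section given by $\psi$. Locally on $E$, the map $\tilde q$ is the product of the quotient map of $\widetilde Z$ with an open subset of $S^3$. Put $M=I^{\otimes N}$ and $\mathcal M=\tilde q_*M$. By Step 1 and the proof of Lemma \ref{lem:descend}, the class $v^N$ lies in the image of $H^N(E;\mathcal M)\to H^N(Z;M)$.

The fibers of the proper map $p$ are $S^3$ or $\RP^3$, and those of $q$ are homotopy equivalent to closed $3$-manifolds. The higher direct images are weakly constructible, and $\dim W=N-3$. By Theorem \ref{thm:artin} and the Leray spectral sequences, our homomorphism is the map
\[H^{N-3}(W;R^3p_*\mathcal M)\to H^{N-3}(W;R^3q_*M)\]
induced by a map of sheaves.

On a free orbit in $Z$, the system $M$ is constant, since $(\omega,\omega)$ acts trivially on it. The map of stalks there is $\psi^*:H^3(S^3;M)\to H^3(\SO(3);M)$, which is zero by Step 2. The map of sheaves therefore factors through the restriction of $R^3p_*\mathcal M$ to the locus of non-free orbits. A generic pair of configurations has no common symmetry, so this locus is a closed subvariety of $W$ of dimension less than $N-3$. By Theorem \ref{thm:artin}, the homomorphism vanishes.
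\end{proof}

\section{The sphere}

We finish by adapting our probes to $S^2=\C\cup\{\infty\}$. Here $V$ acts by $\rho_1z=1/z$, $\rho_2z=-1/z$ and $\rho_3z=-z$, and $\Gamma$ is the mapping class group of a sphere with $n$ marked points. From Section \ref{sec:roses}, we need equivariance only for $\rho_3$.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Propositions \ref{prop:odd} and \ref{prop:even}, we have $v^{rn}=0$ if $n$ is odd, and also if $n$ is even and $r=2$. Theorem \ref{thm:top} and Lemma \ref{lem:dimension} now give all of the upper bounds. For the lower bounds, let $n=2m\geq4$. We construct $V$-probes of dimension $n-3$.

The probe $A$ is defined on $T'_m\times T'_m\times S^1$ by
\[A(\tau,\tau',\zeta)=\zeta g'_m(\tau)\cup\rho_1(\zeta g'_m(\tau')).\]
Here $\rho_1$ exchanges the first two factors, $\rho_3$ acts on each of them as before, and $V$ acts trivially on the circle. The circle gives the square of the Dehn twist about the equator. The loops of $A$ are thus adapted to a nonempty set of curves of size congruent to $m$ modulo $2$.

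The probe $B$ is defined on $T_{m-1}\times T_{m-1}\times S^1$. It consists of $\frac12g_{m-1}(\tau)$, of $\rho_1(\frac12g_{m-1}(\tau'))$, and of a pair $\{z,1/z\}$ in the annulus $\frac12<|z|<2$. We identify this annulus equivariantly with $\C^*$, so that $z$ ranges over $\C\setminus\{0,\pm1\}$.

Let $\gamma$ be a simple loop at $i$ enclosing $1$ but not $0$ or $-1$, and let $\gamma'$ be its image under $z\mapsto-1/z$. Regard the circle as two edges with common endpoints, along which $z$ follows $\gamma$ and $\gamma'$. We let $\rho_1$ fix these edges and $\rho_3$ exchange them. On the first two factors, $V$ acts as for $A$.

The cross ratio of the pair is $z^{-2}$, which defines a covering $\C\setminus\{0,\pm1\}\to\C\setminus\{0,1\}$. It sends the nontrivial loop $\gamma(\gamma')^{-1}$ to a nontrivial nullhomologous loop, so the circle is pseudo-Anosov on the annulus. The loops of $B$ are thus adapted to a set of curves of size congruent to $m-1$.

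Finally, let $B^\perp=iB$, with the roles of $\rho_1$ and $\rho_2$ exchanged. Lemma \ref{lem:parity} applies to $A$ and either of $B$ and $B^\perp$.

The number of marked points fixed by a mapping class is a conjugacy invariant. For our probes, it depends only on the image in $V$. Writing $\epsilon=2$ for odd $m$ and $\epsilon=0$ for even $m$, its values are as follows.
\[\begin{array}{c|cccc}
&1&\rho_1&\rho_2&\rho_3\\\hline
A&n&0&0&\epsilon\\
B&n&0&2&2-\epsilon\\
B^\perp&n&2&0&2-\epsilon
\end{array}\]
No column other than the first is constant. For $r\geq3$, Proposition \ref{prop:probe}(1) therefore applies to $A,B,B^\perp,\ldots,B^\perp$ and gives $\TC_r\geq rn$. For $r=2$, Proposition \ref{prop:probe}(2) applies to $A$ and $B$ with $F=\langle\rho_3\rangle$ and gives $\TC_2\geq2n-1$.
\end{proof}

\end{document}
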